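# FINITE-SIZE SCALING OF COAGULATION AND ANNIHILATION IN TWO AND MORE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

## Exact Corrections for Periodic Boundary Conditions

**Abstract.** We derive the corrections to finite-size scaling for the models $A+A\to A$ and $A+A\to\emptyset$ on periodic lattices of dimension $d\ge2$, for every reaction rate up to the diffusion rate. In three dimensions the terms of order $L^{-1}$, $L^{-2}\ln L$ and $L^{-2}$ are obtained in closed form. In two dimensions we obtain all terms through $(\ln L)^{-2}$, and for $d\ge4$ the term $L^{2-d}$. The correction functions are universal: the reaction rate enters through a single constant, and the initial density does not enter. The error bounds are proved without using integrability.

**Key words:** reaction-diffusion systems, corrections to scaling, coalescing random walks, Kingman's coalescent

**PACS numbers:** 05.40.-a, 05.70.Ln, 82.20.-w

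## 1 Introduction

Much of what is known about reaction-diffusion systems comes from finite lattices. To interpret such data one needs a scaling law for the concentration,
$$c(t,L)=L^{x}\,[F_0(z)+L^{-y}F_1(z)+\cdots],\tag{1.1}$$
where $z$ is the time in units of the lifetime of the last particles. The scaling function $F_0$ gives the limit, and the corrections determine how it is approached.

Krebs, Pfannmüller and Wehefritz [1] computed the scaling function and the leading correction for coagulation and annihilation on a ring. They found Jacobi theta functions and asked whether this is always so. Their solution requires one dimension and a reaction rate tuned to the free-fermion point. Other rates were studied numerically in [2], and the correlation functions on the ring have recently been expressed through Pfaffians [3].

For $d\ge2$ no exact solution is available. Bramson and Griffeath [4] found the decay law on the infinite lattice. Cox [5] proved that the particle number on a torus converges to the death process of Kingman's coalescent [6], which identifies $F_0$. His result has been extended to delayed reactions [7], to general graphs [8, 9] and to early times [10]. Oliveira [8] gave a rate of convergence for the law of the coalescence time, about $L^{-1/6}$ in three dimensions. Corrections on the infinite lattice have been calculated by field theory [11]. We know of no published calculation of the correction functions on the torus, and we provide one here.

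The lattice is $(\mathbb Z/L\mathbb Z)^d$, with $n=L^d$ sites. For each ordered pair of neighbouring sites we allow

- diffusion, $A\emptyset\to\emptyset A$, with rate $1$,

together with one of the reactions

- coagulation, $AA\to\emptyset A$, with rate $\lambda$;
- annihilation, $AA\to\emptyset\emptyset$, with rate $\lambda$.

We take $0<\lambda\le1$; the rates solved in [1] correspond to $\lambda=1$. Initially the sites are occupied independently with probability $p$.

Momenta are written $k=2\pi j/L$ with integer $j\in(-L/2,L/2]^d$. Sums over momenta omit zero. Define
$$\mu_k=2\sum_{i=1}^d(1-\cos k_i),\quad \omega_k=1+\frac{1-\lambda}{2d\lambda}\,\mu_k,\quad m=\sum_k\frac{\omega_k}{2\mu_k},\quad g_k=\frac1{2m\mu_k}.\tag{1.2}$$
For $\lambda=1$, $m$ is the mean meeting time of two particles. Our small parameter is $\varepsilon=L^2/m$, which is of order $1/\ln L$ for $d=2$ and $L^{2-d}$ for $d\ge3$. Note that
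$$\sum_k\omega_kg_k=1,\qquad g_k\asymp\varepsilon/|j|^2 .$$
With $E_l=l(l+1)/2$ and the digamma function $\psi$, put
$$K(s)=\sum_{l\ge0}(2l+1)e^{-E_ls},\tag{1.3}$$
$$M(s)=\sum_{l\ge1}(2l+1)\,2E_l\,e^{-E_ls}\Big[2\psi(l+2)+\frac2{2l+1}-\Big(l-\frac32\Big)s\Big].\tag{1.4}$$

**Theorem.** *Fix $\lambda,p\in(0,1]$ and let $t=ms$. Uniformly for $s$ in compact subsets of $(0,\infty)$, the concentration of the coagulation model satisfies*
$$n\,c=K(s)+\sum_kg_k^2\Big[2K'(s)\ln\frac2{g_k}+M(s)\Big]+O(\varepsilon^{2+1/15}),\qquad d=2,3,\tag{1.5}$$
$$n\,c=K(s)+O(L^{-d+a})\quad\text{for every }a>0,\qquad d\ge4.\tag{1.6}$$
*For $0<p<1$ the same formulas hold for $2nc$ in the annihilation model.*

The proof combines the standard graphical duality [12] with the method of perturbed test functions [13]. The new ingredients are a time-dependent quadratic perturbation, which follows the system from high density down to the last particles, and a cubic one, which evaluates the three-particle correlations.

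Section 2 introduces the dual process and Section 3 states the estimates we need for it. In Section 4 we construct an observable whose mean is almost conserved, and in Section 5 we extract the corrections from it. Sections 6 and 7 give the expansions of the form (1.1) for the two models. Two longer proofs and a summation are placed in the appendices.

## 2 Master Equation and Dual Process

Both models can be built from the same Poisson clocks. Each ordered pair of neighbours $(x,y)$ has a clock of rate $\lambda$, at which the content of $x$ is moved to $y$ and added to what is there. The rule is $1+1=1$ for coagulation and $1+1=0$ for annihilation. Each bond also has a clock of rate $1-\lambda$, at which the two contents are exchanged.

Every site thus launches a path, and paths can merge. Consider the set of sites whose paths are at the origin at a given time. Reading the clocks backwards shows that it has the law of a voter model with stirring, $\eta$, started from one occupied site. In this dual process a site copies each neighbour at rate $\lambda$, and neighbours are exchanged at rate $1-\lambda$.

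We measure the dual time $r$ in units of $m$ and write
$$\varphi_k=\frac1n\sum_x\eta(x)e^{-\mathrm ik\cdot x},\qquad u=\varphi_0,\qquad \langle X\rangle_r=n\,\mathbb E\,X(\eta_r).$$
The origin is occupied if the above set contains at least one initial particle (coagulation), or an odd number of them (annihilation). Hence
$$n\,c_{\rm coag}=\langle1-(1-p)^{nu}\rangle_s,\qquad 2n\,c_{\rm ann}=\langle1-(1-2p)^{nu}\rangle_s .\tag{2.1}$$
The central quantity is $\mathcal N(s)=\langle\mathbf 1_{u>0}\rangle_s$, the mean particle number for coagulation from the full lattice.

Let $\mathcal L$ be the generator of $\eta_r$, and let
$$\Gamma(X,Y)=\mathcal L(XY)-X\mathcal LY-Y\mathcal LX .$$
For each of the $2d$ unit vectors $\mathbf e$, put $\beta^{\mathbf e}(x)=\frac mn\mathbf 1\{\eta(x)\ne\eta(x+\mathbf e)\}$, and let $b=\lambda\sum_{\mathbf e}\beta^{\mathbf e}$. Their Fourier coefficients $\beta^{\mathbf e}_k$ and $b_k$ are normalised like $\varphi_k$.

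Site $x$ flips at rate $nb(x)$, and $u$ jumps by $\pm1/n$, each at rate $n^2b_0/2$. Adding the contributions of flips and exchanges gives
$$\mathcal Lu=0,\qquad \mathcal L\varphi_k=-m\mu_k\varphi_k,\qquad\Gamma(\varphi_q,\varphi_{q'})=\sum_{\mathbf e}\Omega^{\mathbf e}_{qq'}\,\beta^{\mathbf e}_{q+q'},\tag{2.2}$$
$$\Omega^{\mathbf e}_{qq'}=\lambda+\tfrac{1-\lambda}2\,(1-e^{-\mathrm iq\cdot\mathbf e})(1-e^{-\mathrm iq'\cdot\mathbf e}).$$

If the coefficients $f_k$ have cubic symmetry, then $\sum_kf_k\Omega^{\mathbf e}_{k,-k}=\lambda\sum_k\omega_kf_k$ for every $\mathbf e$. Therefore
$$\mathcal L\sum_kf_k|\varphi_k|^2=b_0\sum_k\omega_kf_k-\sum_k\frac{f_k}{g_k}|\varphi_k|^2 .\tag{2.3}$$
Write $v=u(1-u)$ and $v'=1-2u$. From $\eta^2=\eta$ we get
$$\sum_k|\varphi_k|^2=v,\qquad\sum_{q\ne0,-k}\varphi_q\varphi_{-k-q}=v'\varphi_{-k}\quad(k\ne0).\tag{2.4}$$

Let $\nabla X$ be $n$ times the largest absolute change of $X$ in one possible move. Here and below, $C$ denotes constants independent of $L$. The total rate of moves is at most $Cn^2b_0$, and $\beta^{\mathbf e}(x)\le\frac mn[\eta(x)+\eta(x+\mathbf e)]$. Thus
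$$|\Gamma(X,Y)|\le Cb_0\nabla X\,\nabla Y,\qquad b_0\le C\frac mn u,\qquad\sum_k|\beta_k^{\mathbf e}|^2\le C\frac{m^2}{n^2}u.\tag{2.5}$$
The ratio $m/n$ is of order one for $d\ge3$ and equals $1/\varepsilon$ for $d=2$. We also have $|\varphi_k|\le u$ and $|\beta_k^{\mathbf e}|\le Cb_0$. Finally, $\mathcal Lu=0$ and $\mathcal Lu^2=b_0$ give
$$\langle u\rangle_r=1,\qquad\int_0^\infty\langle b_0\rangle_r\,dr\le1.\tag{2.6}$$

## 3 Estimates for the Dual Process

From now on $s$ lies in a fixed compact subset of $(0,\infty)$, $L$ is large, and $a>0$ is arbitrarily small. The empty configuration contributes to no error term, so all bounds refer to $u>0$.

The first estimate controls the dual process near extinction. It is proved in Appendix A.

**Lemma 1.** *For each $r_0>0$ there is a $C$ such that, for all $r\ge r_0$ and $N\ge1$,*
$$\langle(1+Nu)^{-2}\mathbf 1_{u>0}\rangle_r\le CN^{-1},\qquad\langle(u+b_0)(1+Nu)^{-3}\rangle_r\le CN^{-2}.$$

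We write $Y\prec\alpha$ if
$$\sup_r\langle u|Y|^\nu\rangle_r^{1/\nu}\le C_\nu\alpha\quad\text{for every }\nu\ge1,$$
and $X\prec\alpha u^i$ if $X/u^i\prec\alpha$. The constants must be uniform in any parameters. By (2.6) these are moments with respect to probability measures. Such bounds can therefore be summed and multiplied, by the inequalities of Minkowski and Hölder.

The second estimate says that the Fourier modes are small. It is proved in Appendix B.

**Lemma 2.** *Put $y_k=|\varphi_k|+1/n$. Then $y_k\prec\zeta_k\sqrt{g_ku}$, where $\zeta_k=1$ for $d\ge3$ and $\zeta_k=|j|^{1/4}$ for $d=2$.*

Define
$$\sigma=\sum_kg_k^2,\qquad S=\sum_kg_k^{3/2}\zeta_k^2,\qquad\Phi=\sum_kg_ky_k .$$
The first two have the following orders of magnitude.

| | $d=2$ | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|---|
| $\sigma$ | $\varepsilon^2$ | $\varepsilon^2$ | $L^{-4}\ln L$ | $L^{-d}$ |
| $S$ | $\varepsilon^{3/2}$ | $\varepsilon^{3/2}\ln L$ | $L^{-2}$ | $L^{-d/2}$ |

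In every case $1/n\le CS^2\le C'\sigma$. Moreover $\Phi\le2u$ and $\Phi\prec S\sqrt u$.

Let $\tau_0=C_0S^2$, with a constant $C_0$ to be fixed in Section 4.2. For $0\le r\le s$ set
$$\tau=\tau_0+s-r,\qquad N=1+1/\tau,\qquad w=(1+Nu)^{-3}.$$
Then $N\le Cn$ and $N\le\varepsilon^{-C}$. Two definitions organise the error terms.

- A function $T(\tau,\eta)$ has **size** $\alpha$ if $|T|\le N^3w\,(u+b_0)\,Y$ with $Y\prec\alpha$.
- A function $h(\tau,u)$ has **order** $i$ if $|\partial_\tau^{i_1}\partial_u^{i_2}h|\le CN^{i+i_1+i_2}(1+Nu)^{-x}$ for $i_1\le1$ and for every fixed $i_2,x\ge0$.

**Lemma 3.** *(i) If $T$ has size $\alpha$, then $\int_0^s\langle|T|\rangle_r\,dr\le C\varepsilon^{-a}\alpha$.*

*(ii) Let $i\ge1$ and $r_1\le s$. For $r\le r_1$, suppose that $h$ has order $i+1$ and that $X(\tau,\eta)$ satisfies*
$$|X|+\tau|\partial_\tau X|\prec\alpha u^i,\qquad\nabla X\prec\alpha u^{i-1}.$$
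*Then $\big|\int_0^{r_1}\langle h\,\mathcal LX\rangle_r\,dr\big|\le C\varepsilon^{-a}\alpha$.*

*Proof.* (i) Use Lemma 1 for $r\ge s/2$, and (2.6) for $r\le s/2$, where $N\le C$. This gives
$$\int_0^sN^3\langle w(u+b_0)\rangle_r\,dr\le C\ln(1/\varepsilon),$$
which bounds the part with $Y\le\varepsilon^{-a/2}\alpha$. On the remaining part use $N^3(u+b_0)\le\varepsilon^{-C}u$ and
$$\langle uY\mathbf 1\{Y>\varepsilon^{-a/2}\alpha\}\rangle_r\le C_\nu\,\alpha\,\varepsilon^{a(\nu-1)/2},$$
with $\nu$ large.

(ii) We have
$$\frac d{dr}\langle hX\rangle_r=\big\langle h\mathcal LX+X\mathcal Lh+\Gamma(h,X)-\partial_\tau(hX)\big\rangle_r .$$
Since $N\le Cn$, a jump of $u$ changes $1+Nu$ by a bounded factor. Hence
$$|\mathcal Lh|\le Cb_0N^{i+3}(1+Nu)^{-x},\qquad\nabla h\le CN^{i+2}(1+Nu)^{-x}.$$
By (2.5), the last three terms in the derivative have size $\alpha$. At the endpoints $|hX|\le N^2uwY$ with $Y\prec\alpha$, and the splitting used in (i) bounds its mean by $C\varepsilon^{-a}\alpha$. ∎

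## 4 An Almost Conserved Observable

### 4.1 The Mean-Field Problem

Let $\mathcal K_\tau$ be Kingman's death process. It starts at infinity and jumps from $i$ to $i-1$ at rate $i(i-1)/2$. Define
$$F(\tau,u)=1-\mathbb E(1-u)^{\mathcal K_\tau},\qquad\rho=-F'',$$
where primes on functions of $u$ denote $\partial_u$. Acting on powers of $1-u$ shows that
$$\partial_\tau F=\tfrac12vF'',\qquad\partial_\tau\rho=\tfrac12v\rho''+v'\rho'-\rho .\tag{4.1}$$

These equations have a classical eigenfunction expansion [6]. Let $Q_l(u)=2P_l'(1-2u)$, where $P_l$ is the Legendre polynomial. Then $vQ_l$ is an eigenfunction of $\frac12v\partial_u^2$ with eigenvalue $-E_l$, and
$$\int_0^1vQ_lQ_{l'}\,du=\frac{2E_l}{2l+1}\delta_{ll'},\qquad Q_l(0)=2E_l,\qquad\int_0^1(1-u)Q_l\,du=1.\tag{4.2}$$
Expanding $F-u$, which tends to $1-u$ as $\tau\to0$, gives
$$\rho=\sum_{l\ge1}(2l+1)e^{-E_l\tau}Q_l,\qquad F'(\tau,0)=K(\tau).\tag{4.3}$$

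We also need bounds that are uniform at small $\tau$. The time at which $\mathcal K$ reaches $i$ is a sum of independent exponential variables and has mean $2/i$. By Rosenthal's inequality its centred $L^\nu$ norms are $O(i^{-3/2})$. Markov's inequality then yields, for bounded $\tau$,
$$\|\mathcal K_\tau-2/\tau\|_{L^\nu}\le C_\nu N^{1/2}.$$
In particular $\mathcal K_\tau/N$ and $N/\mathcal K_\tau$ have bounded moments of all orders. Since $|\partial_u^i(1-u)^{\mathcal K}|\le C\mathcal K^i(1+\mathcal Ku)^{-x}$, it follows from (4.1) that $1-F$ has order $0$ and $\rho$ has order $2$.

The combination
$$R=(1+2/\tau)\rho+v'\rho'=\mathbb E\big[\mathcal K_\tau(\mathcal K_\tau-1)(3+2/\tau-\mathcal K_\tau)(1-u)^{\mathcal K_\tau-2}\big]-u\rho'$$
has order $3$. The second expression gives the better pointwise bound
$$|R|\le CN^{5/2}w.\tag{4.4}$$

### 4.2 The Quadratic Perturbation

If $b_0$ were equal to $v$, the mean of $F(\tau,u_r)$ would be almost independent of $r$. We compensate for the difference with a quadratic form in the modes. Let
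$$\chi(y)=1-\frac2y+\frac{2(1-e^{-y})}{y^2},\qquad\text{so that}\qquad\frac{d\chi}{dy}+\chi+\frac2y\chi=1 .$$
This function satisfies
$$0\le\chi\le\min(1,y),\qquad1-\chi\le\min(1,2/y),\qquad|y\,d\chi/dy|\le C\min(\chi,1/y).$$
Define
$$\kappa(\tau)=\sum_k\omega_kg_k\chi(\tau/g_k),\qquad f_k=\frac{g_k\chi(\tau/g_k)}\kappa,\qquad\theta(\tau)=\tau_0+\int_{\tau_0}^\tau\frac{dx}{\kappa(x)} .$$
With a dot denoting $\partial_\tau$, we have
$$0\le1-\kappa\le CS\tau^{-1/2},\qquad\tau|\dot\kappa|\le CS\tau^{-1/2}.\tag{4.5}$$
We choose $C_0$ so large that $\kappa\ge1/2$ for $\tau\ge\tau_0$. Then
$$f_k\le2\min(g_k,\tau),\qquad\tau|\dot f_k|\le Cf_k,\qquad0\le\theta-\tau\le\min(\tau,CS\sqrt\tau).$$

The observable is
$$\Psi=F(\theta,u)+\tfrac12\rho(\theta,u)\,W,\qquad W=\sum_kf_k|\varphi_k|^2 .\tag{4.6}$$
The form $W$ satisfies
$$W\le Cu\Phi,\qquad\nabla W\le C\Phi,\qquad W\prec S\sqrt\tau\,u.\tag{4.7}$$
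Since $\sum_k\omega_kf_k=1$, Eqs. (2.3), (2.4) and the differential equation for $\chi$ give the exact identity
$$(\mathcal L-\partial_\tau)W=b_0-\frac v\kappa+\Big(\frac2\tau+\frac{\dot\kappa}\kappa\Big)W.\tag{4.8}$$

Write $\simeq$ for equality up to terms of size $S^2$. For the rest of this section $\rho$ is evaluated at $(\theta,u)$; it still has order $2$.

Exchanges do not change $u$. A flip at $x$ changes $nW$ by $\pm2\sum_kf_k\varphi_ke^{\mathrm ik\cdot x}+O(1/n)$. Taylor expansion therefore gives
$$\mathcal LF\simeq-\tfrac12b_0\rho,\qquad W\mathcal L\rho\simeq\tfrac12b_0\rho''W,\qquad\Gamma(\rho,W)\simeq2\rho'B,$$
where
$$B=\sum_kf_k\varphi_kb_{-k}.$$
Each remainder is at most $Cb_0N^3w/n$.

By (4.1) and (4.8), the terms $\pm\frac12\rho\,(b_0-v/\kappa)$ cancel in $(\mathcal L-\partial_\tau)\Psi$. What remains is
$$(\mathcal L-\partial_\tau)\Psi\simeq\frac W2\Big[\Big(\frac2\tau+\frac{\dot\kappa}\kappa\Big)\rho+\frac{b_0}2\rho''-\frac1\kappa\Big(\frac v2\rho''+v'\rho'-\rho\Big)\Big]+\rho'B .$$
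We may drop $\dot\kappa$, replace $1/\kappa$ by $1$, and replace $\theta$ by $\tau$ in the terms that make up $R$. By (4.5) each step costs at most $CN^3wS\tau^{-1/2}W$, which has size $S^2$ by (4.7). Thus
$$(\mathcal L-\partial_\tau)\Psi\simeq\tfrac12R(\tau,u)\,W+\tfrac14\rho''\,(b_0-v)W+\rho'\,(B-v'W).\tag{4.9}$$

### 4.3 The Fluctuation Terms

We now show that the last two terms of (4.9) are small after integration over time.

For the first, apply (4.8) to $W^2$. With (2.5), (4.5) and (4.7) this gives
$$(b_0-v)W=\mathcal L\big(\tfrac12W^2\big)+O\big(NW^2+S\tau^{-1/2}uW+b_0\Phi^2\big).$$
By (4.7) we have $W^2\prec S^2u^3$ and $\nabla(W^2)\le Cu\Phi^2\prec S^2u^2$. Since $\rho''$ has order $4$, the remainder multiplied by $\rho''$ has size $S^2$. Lemma 3(ii) with $i=3$ applies to $\rho''\mathcal L(W^2)$. The total contribution is $O(\varepsilon^{-a}S^2)$.

For the second we use the cubic form
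$$X=\sum_{k+q+q'=0}A_{kq}\,\varphi_k\varphi_q\varphi_{q'},\qquad A_{kq}=\frac{f_k}{m(\mu_k+\mu_q+\mu_{q'})},$$
in which all three momenta are nonzero. By (2.2) and (2.4), the drift of the three modes contributes exactly $-v'W$ to $\mathcal LX$. Since $A_{kq}\le Cg_kg_q$, the products of three jumps contribute $O(b_0/n)$. Collecting the products of two jumps, we obtain
$$B-v'W=\mathcal LX+\sum_{\mathbf e}\sum_k\Theta_k^{\mathbf e}\,\varphi_k\beta^{\mathbf e}_{-k}+O(b_0/n),\tag{4.10}$$
where, with $q'=-k-q$,
$$\Theta^{\mathbf e}_k=f_k\Big[\lambda-\sum_{q\neq0,-k}\frac{\Omega^{\mathbf e}_{qq'}}{m(\mu_k+\mu_q+\mu_{q'})}\Big]-2\sum_{q\ne0,-k}A_{qk}\Omega^{\mathbf e}_{qq'} .$$

We claim that
$$|\Theta_k^{\mathbf e}|+\sum_qA_{qk}\le Cg_k\delta_k,\qquad\delta_k=\sum_qg_q\min\big(1,\sqrt{g_q/g_k}\big).\tag{4.11}$$
The bound on $\sum_qA_{qk}$ follows from $A_{qk}\le Cg_q\min(g_q,g_k)$. In the square bracket, write $\lambda=\sum_qg_q\Omega^{\mathbf e}_{q,-q}$ and compare term by term. Each difference is $O(g_q)$, which suffices when $\mu_q<4\mu_k$. When $\mu_q\ge4\mu_k$, use
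$$|\sqrt{\mu_{q'}}-\sqrt{\mu_q}|\le\sqrt{\mu_k},\qquad|\Omega^{\mathbf e}_{qq'}-\Omega^{\mathbf e}_{q,-q}|\le C\sqrt{\mu_k}.$$
The difference is then $O(g_q\sqrt{\mu_k/\mu_q})$, and (4.11) follows.

In every dimension $\delta_k\le S/\sqrt{g_k}$. For $d\ge3$, the Cauchy–Schwarz inequality, (2.5) and Lemma 2 bound the double sum in (4.10) by
$$CS\sqrt u\,\Big(\sum_kg_k|\varphi_k|^2\Big)^{1/2}\prec S\sqrt\sigma\,u .$$
For $d=2$ we have $\delta_k\le C\varepsilon\ln(2|j|)\le C\varepsilon|j|^{1/2}$. The double sum is at most $Cb_0\sum_kg_k\delta_k|\varphi_k|$, and
$$\sum_kg_k\delta_k|\varphi_k|\prec\varepsilon^{5/2}\sum_j|j|^{-9/4}\le CS\sqrt\sigma .$$
In both cases the double sum multiplied by $\rho'$ has size $S\sqrt\sigma$.

It remains to treat $\rho'\mathcal LX$. From $A_{kq}\le Cg_k\sqrt{g_qg_{q'}}$ and Cauchy–Schwarz,
$$|X|+\tau|\partial_\tau X|\le C\Phi\sum_qg_q|\varphi_q|^2\le Cu\Phi^2\prec S^2u^2 .$$
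Using the symmetry between $q$ and $q'$, and then (4.11),
$$\nabla X\le C\sum_{k,q}A_{kq}\,(y_ky_q+y_q^2)\le C\Phi^2+CS\sum_q\sqrt{g_q}\,y_q^2\prec S^2u .$$
Lemma 3(ii) with $i=2$ now bounds the contribution of $\rho'\mathcal LX$ by $C\varepsilon^{-a}S^2$.

### 4.4 The Particle Number

We integrate $\frac d{dr}\langle\Psi\rangle_r=\langle(\mathcal L-\partial_\tau)\Psi\rangle_r$ from $0$ to $s$.

At $r=0$ we have $u=1/n$ and $W\le n^{-2}$. By (4.3), $\langle\Psi\rangle_0=K(\theta(s+\tau_0))+O(1/n)$.

At $r=s$ we have $\tau=\theta=\tau_0$ and
$$|\Psi-\mathbf 1_{u>0}|\le C(1+Nu)^{-2}\mathbf 1_{u>0}.$$
By Lemma 1, $\langle\Psi\rangle_s=\mathcal N(s)+O(\tau_0)$.

Combining these with Section 4.3, we have for every $d\ge2$
$$\mathcal N(s)=K\big(\theta(s+\tau_0)\big)+\frac12\int_0^s\langle RW\rangle_r\,dr+O(\varepsilon^{-a}S\sqrt\sigma).\tag{4.12}$$

## 5 The Correction Functions

### 5.1 The Shift of Time

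Direct integration gives
$$\int_0^Y(1-\chi)\,dy=2(\ln Y+\gamma-1)+O(1/Y),$$
where $\gamma$ is Euler's constant. By (4.5), $1/\kappa-1=1-\kappa+O(S^2/\tau)$. Also $(\omega_k-1)g_k\le C/m$ and $\sum_kg_k^3\le S^2$. Hence
$$\theta(s+\tau_0)=s+2\sum_kg_k^2\Big(\ln\frac s{g_k}+\gamma-1\Big)+O\Big(S^2\ln\frac1\varepsilon\Big).\tag{5.1}$$

For $d\ge4$ this shift is $O(L^{-d+a})$, and $RW$ has size $\sigma$ by Lemma 2. Thus (4.12) proves (1.6) with $\mathcal N(s)$ in place of $nc$. In the rest of this section $d=2$ or $3$.

### 5.2 The Remaining Integral

Let $W_0=\sum_kg_k|\varphi_k|^2$. By (2.3) and (2.4), $\mathcal LW_0=b_0-v$. We first obtain a crude approximation to the law of $u_r$.

**Lemma 4.** *If $\phi\in C^4[0,1]$ vanishes at $0$ and $1$, then for $0<r\le s$*
$$\Big|\langle\phi(u)\rangle_r-\int_0^1\phi(u)\rho(r,u)\,du\Big|\le C\varepsilon\|\phi\|_{C^4}.$$

*Proof.* By approximation we may take $\phi$ to be a polynomial. Let $\phi_x$ be the polynomial solution of $\partial_x\phi_x=\frac12v\phi_x''$ with $\phi_0=\phi$. Its $i$-th derivative evolves under the operator
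$$\tfrac12v\partial_u^2+\tfrac i2v'\partial_u-\tbinom i2 .$$
The drift points inwards at both endpoints, so the maximum principle gives $\|\phi_x\|_{C^4}\le\|\phi\|_{C^4}$ (cf. [14]).

Equation (2.4) and Cauchy–Schwarz give the deterministic bounds $W_0\le C\varepsilon u$ and $\nabla W_0\le C\varepsilon$. Consequently
$$\big|(\mathcal L-\partial_x)\big(\phi_x-\tfrac12\phi_x''W_0\big)\big|\le C\varepsilon\|\phi\|_{C^4}(u+b_0).$$
Integrate along the process, with $x$ decreasing from $r$ to $0$, and use (2.6). This gives $\langle\phi\rangle_r=\phi_r'(0)+O(\varepsilon\|\phi\|_{C^4})$. Finally, $\phi_r'(0)=\int_0^1\phi\,\rho(r,\cdot)\,du$, because (4.2) and (4.3) verify this on the basis $vQ_l$. ∎

We split the integral in (4.12) at $\tau_1=\varepsilon^{1/7}$. Lemma 2 gives $W\prec\varepsilon^2u$. By (4.4), the part with $\tau\le\tau_1$ therefore has size $\varepsilon^2\tau_1^{1/2}=\varepsilon^{2+1/14}$.

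For $\tau\ge\tau_1$ we make three replacements.

1. We replace $W$ by $W_0$. Since $|f_k-g_k|\le Cg_k\sqrt{\varepsilon/\tau}$, the error has size $\varepsilon^{5/2}\tau_1^{-1/2}$.

2. We replace $W_0$ by $\sigma v$. Put $\sigma_1=\sum_k\omega_kg_k^2=\sigma+O(1/m)$. By (2.3),
$$W_0-\sigma_1v=\mathcal LX_1,\qquad X_1=\sum_k(\sigma_1g_k-g_k^2)|\varphi_k|^2 .$$
Here $|X_1|\le C\varepsilon u\Phi$ and $\nabla X_1\le C\varepsilon\Phi$. In this range $\tau_1R$ has order $2$. Lemma 3(ii) with $i=1$ bounds the error by $C\varepsilon^{1-a}S/\tau_1$. The difference $(\sigma_1-\sigma)vR$ has size $1/m$.

3. We evaluate $\langle vR\rangle_r$ by Lemma 4. Since $\|vR\|_{C^4}\le CN^7$, the integrated error is at most $C\sigma\varepsilon\tau_1^{-6}\le C\varepsilon^{2+1/7}$.

In the resulting deterministic integral we restore the range $0<\tau<\tau_1$. By (4.4) this costs $O(\sigma\tau_1^{1/2})$. Thus
$$\frac12\int_0^s\langle RW\rangle_r\,dr=\sigma J(s+\tau_0)+O(\varepsilon^{2+1/15}),$$
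where
$$J(s)=\frac12\int_0^s d\tau\int_0^1v\,R(\tau,u)\,\rho(s-\tau,u)\,du .\tag{5.2}$$
Appendix C shows that
$$J(s)=M(s)-2K'(s)\,[\ln s+\gamma-1-\ln2].\tag{5.3}$$

This is smooth in $s$, so the shift by $\tau_0$ is negligible. Insert (5.1) and (5.3) into (4.12) and expand $K$ to first order. The terms $\ln s+\gamma-1$ cancel, and we obtain (1.5) with $\mathcal N(s)$ in place of $nc$.

## 6 Finite-Size Scaling of the Coagulation Model

For fixed $p>0$ we have $(1-p)^{nu}\le C(1+nu)^{-2}$. Equation (2.1) and Lemma 1 with $N=n$ give
$$n\,c_{\rm coag}=\mathcal N(s)+O(1/n).\tag{6.1}$$
This proves the theorem for coagulation.

To display the dependence on $L$, let $Z(x)=\sum_{j\in\mathbb Z^d\setminus\{0\}}|j|^{-2x}$ be the Epstein zeta function, continued analytically. For $d\ge3$ we use the classical lattice sum (cf. [15, 16])
$$\frac1n\sum_k\frac1{\mu_k}=G_d+\frac{Z(1)}{4\pi^2}L^{2-d}+O(L^{-d}),\qquad G_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d\mu_k}.\tag{6.2}$$

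Its derivation is short. With $\mathsf p_t$ the heat kernel on $\mathbb Z^d$, the left side minus $G_d$ equals
$$\int_0^\infty\Big[\sum_{y\ne0}\mathsf p_t(Ly)-\frac1n\Big]dt .$$
Replacing $\mathsf p_t$ by the Gaussian kernel costs $O(L^{-d})$. For $t\le L^2$ this follows from the local limit theorem, and for $t\ge L^2$ from the Fourier series and $\mu_k=|k|^2+O(|k|^4)$. The Gaussian integral is the Mellin representation of $L^{2-d}Z(1)/4\pi^2$.

Define
$$G=G_d+\frac{1-\lambda}{2d\lambda},\qquad\xi=\frac1{4\pi^2G},\qquad z=\frac{2t}{GL^d}.$$
Then $s=z/[1+\xi Z(1)L^{2-d}+O(L^{-d})]$.

**Three dimensions.** Here $g_k=\frac{\xi}{L|j|^2}\,[1+O(L^{-1}+|j|^2L^{-2})]$, and (1.5) becomes
$$\begin{aligned}L^3c={}&K(z)-\frac{\xi Z(1)}L\,zK'(z)+\frac{2\xi^2Z(2)}{L^2}\ln\Big(\frac{2L}\xi\Big)K'(z)\\&+\frac{\xi^2}{L^2}\Big\{Z(2)M(z)-2Z'(2)K'(z)+Z(1)^2\Big[zK'(z)+\frac{z^2}2K''(z)\Big]\Big\}+O(L^{-2-1/15}).\end{aligned}\tag{6.3}$$
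The tabulated values are $Z(1)\approx-8.914$ and $Z(2)\approx16.53$ [17]. The exponents in (1.1) are thus $x=-3$ and $y=1$.

**Four and more dimensions.** Equation (1.6) gives
$$L^dc=K(z)-\xi Z(1)\,L^{2-d}\,zK'(z)+O(L^{-d+a}).\tag{6.4}$$

**Two dimensions.** Put $\ell=4\pi m/L^2$, so that $s=4\pi t/(L^2\ell)$. Montroll's expansion of the lattice sum [15] gives
$$\ell=\ln L+0.3064\ldots+\frac{\pi(1-\lambda)}{2\lambda}+O(L^{-2}).$$
Since $g_k=[1+O(|j|^2L^{-2})]/(2\pi\ell|j|^2)$, we find
$$L^2c=K(s)+\frac{2\,[Z(2)\ln(4\pi\ell)-Z'(2)]\,K'(s)+Z(2)M(s)}{4\pi^2\ell^2}+O(\ell^{-2-1/15}).\tag{6.5}$$
In the usual variable $z=4\pi t/(L^2\ln L)$, the leading correction is $-(\ell-\ln L)\,zK'(z)/\ln L$. Using $s$ absorbs this term and leaves a deviation of order $\ln\ln L/(\ln L)^2$.

Equation (6.3) admits an independent check. Its terms that contain a power of $z$ times $e^{-E_lz}$ are the expansion of an exponential decay in $t$ with rate
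$$\binom i2\frac2{GL^3}\Big[1-\frac{\xi Z(1)}L+\frac{\xi^2}{L^2}\big(Z(1)^2+(2i-5)Z(2)\big)\Big],\qquad i=l+1 .$$
This is the known expansion of the ground-state energy of $i$ bosons of mass $1/2$ and scattering length $\pi\xi$ in a periodic box [17]. Agreement is expected because the diagonal blocks of the master equation are Hamiltonians of hard-core bosons. The energies do not determine the amplitudes or the logarithm in (6.3), which also depend on the early evolution at high density.

## 7 Finite-Size Scaling of the Annihilation Model

For $0<p<1$ we have $|1-2p|<1$. The argument leading to (6.1), applied to the second formula in (2.1), gives
$$2n\,c_{\rm ann}=\mathcal N(s)+O(1/n).$$
This proves the last assertion of the theorem. The expansions (6.3)–(6.5) therefore hold for annihilation with $c$ replaced by $2c$.

The case $p=1$ is different, as it is in one dimension [1], because the parity of the particle number is then fixed by $L$. We have not treated it.

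## 8 Conclusions

We have extended the calculation of scaling corrections from the solvable ring to all dimensions $d\ge2$ and all rates $0<\lambda\le1$. The leading function $K$ was known [5]. The corrections (6.3)–(6.5) and their error bounds are the result of this paper.

Universality extends to the corrections. To the orders computed, the reaction rate enters only through $G$, or through $\ell$ in two dimensions. The initial density contributes only $O(L^{-d})$, whereas on the ring it already appears in the leading correction [1].

The results also bear on the question about theta functions. The ring gives the heat trace of a circle, while $K$ is the heat trace of a two-sphere, a one-sided theta series. In two and three dimensions the corrections involve the further function $M$, whose coefficients contain the digamma function.

Several problems remain. For $\lambda>1$ the dual process used here has negative rates. For $d\ge4$ we have not identified the terms contained in $O(L^{-d+a})$. We do not expect the exponent $1/15$ to be optimal.

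## Appendix A: Proof of Lemma 1

**The particle number.** We first show that
$$\mathcal N(r)\le C(1+1/r),\tag{A.1}$$
using the pairing argument of [4, 5].

Suppose $\mathcal N=\mathcal N(r)\ge2$. Divide the lattice into at most $\mathcal N/2$ boxes of side at most $h=CL\mathcal N^{-1/d}$, and pair particles within each box. The expected number of disjoint pairs is at least $\mathcal N/4$.

Two paths are independent random walks until they become adjacent. They then merge within unit time with probability bounded below. By the standard hitting estimates for simple random walk, each pair merges within physical time $h^2$ with probability at least $C^{-1}h^{2-d}$ for $d\ge3$, and at least $C^{-1}/\ln L$ for $d=2$. Both bounds are of order $h^2\mathcal N/m$.

Hence $1/\mathcal N$ increases by at least $C^{-1}h^2/m$ during a scaled time $h^2/m\le C/\mathcal N$. Iterating until $\mathcal N<2$ gives (A.1).

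**The reaction rate.** The rate $-\mathcal N'(r)$ is proportional to the mean number of doubly occupied bonds. The construction of Section 2 preserves inclusion for coagulation, so the configuration started from the full lattice decreases stochastically in time. Therefore $-\mathcal N'$ is non-increasing, and it dominates the reaction rate for every other initial state. By (A.1),
$$-\mathcal N'(r)\le2\mathcal N(r/2)/r\le C\qquad(r\ge r_0).$$

For initial density $1-e^{-y/n}$, the mean particle number is $\langle1-e^{-yu}\rangle_r$. Consequently
$$C\ge\langle\mathcal Le^{-yu}\rangle_r=n^2\big(\cosh(y/n)-1\big)\langle b_0e^{-yu}\rangle_r\ge\tfrac12y^2\langle b_0e^{-yu}\rangle_r$$
for all $y>0$. Insert this into
$$(1+Nu)^{-3}=\tfrac12\int_0^\infty x^2e^{-x(1+Nu)}dx$$
to obtain the bound of the lemma for $b_0$.

**Small values of $u$.** The dual process started from a set is the union of the processes started from its points. A state with $u\le y$ therefore survives a further time $C_1y$ with probability at most $y\,\mathcal N(C_1y)$. By (A.1) this is at most $1/2$ if $C_1$ is large and $y$ is small. Thus
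$$\langle\mathbf 1_{0<u\le y}\rangle_r\le2\,[\mathcal N(r)-\mathcal N(r+C_1y)]\le Cy .$$
For $y$ bounded below, the bound $Cy$ follows directly from (A.1). Integration over $y$ gives the first bound of the lemma. The remaining bound follows from $u(1+Nu)^{-3}\le N^{-1}(1+Nu)^{-2}$. ∎

## Appendix B: Proof of Lemma 2

Since $1/n\le\sqrt{u/n}\le C\zeta_k\sqrt{g_ku}$, it suffices to bound $|\varphi_k|$. Fix $k$ and an integer $\nu\ge3$. Write $g=g_k$ and
$$V=u\,(|\varphi_k|^2/u)^\nu,\qquad U=(|\varphi_k|^2/u)^{\nu-1},$$
both taken to be zero at $u=0$.

On the convex cone $|\varphi_k|\le u$, the second derivatives of $V$ are bounded by $CU$. Along the segment traversed by one jump, $|\varphi_k|^2/u$ is at most a constant times the sum of its initial value and $1/n$. Taylor's formula and (2.2) give
$$\mathcal LV\le-\frac\nu gV+C_2\,b_0\,(U+n^{1-\nu}).\tag{B.1}$$

Use $b_0\le C(m/n)u$, the bound $1/n\le C(m/n)g$, and Young's inequality. Then
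$$\mathcal LV\le-V/g+Cu\,(m/n)^\nu g^{\nu-1}.$$
Since $\langle V\rangle_0=n^{-\nu}$ and $\langle u\rangle_r=1$, we obtain $\langle V\rangle_r\le C(gm/n)^\nu$. This proves the lemma for $d\ge3$. It also proves it for $d=2$ when $|j|\ge\varepsilon^{-2}$, because then $m/n\le\zeta_k^2$.

Now let $d=2$ and $|j|<\varepsilon^{-2}$, so that $g\ge C^{-1}\varepsilon^5$. Let $H$ be the part of $\sum_qg_q|\varphi_q|^2$ with $|Lq/2\pi|>\varepsilon^{-5\nu}$. The omitted modes have total weight $\sum\omega_qg_q=O(\varepsilon\ln(1/\varepsilon))$. By (2.3), (2.4) and Cauchy–Schwarz,
$$\mathcal LH\ge\tfrac12b_0-u,\qquad0\le H\le Cg^\nu u,\qquad\nabla H\le Cg^\nu .$$

The function $U$ and its first two derivatives are bounded on the part of the cone with $u\le1$. Also $b_0\le Cu/g$. Hence $|\mathcal LU|\le C/g$ and $\nabla U\le C$, and
$$\mathcal L(UH)\ge\tfrac12b_0U-uU-Cug^{\nu-1}.$$

Put $V_1=V-2C_2UH$. The term $b_0U$ in (B.1) is now cancelled, and $b_0n^{1-\nu}\le Cug^{\nu-1}$. Young's inequality gives
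$$\mathcal LV_1\le-V/g+Cug^{\nu-1}\le-V_1/g+Cug^{\nu-1}.$$
Therefore $\langle V_1\rangle_r\le Cg^\nu$. Since $\langle UH\rangle_r\le Cg^\nu$, the same bound holds for $V$. ∎

## Appendix C: Evaluation of the Integral $J$

Restrict the integral (5.2) to $\tau\ge\delta$. By (4.4) we may let $\delta\to0$ at the end.

Equations (4.2) and (4.3) give
$$\int_0^1v\,\rho(\tau,u)\rho(s-\tau,u)\,du=-2K'(s).$$
The term $(1+2/\tau)\rho$ in $R$ therefore contributes
$$-K'(s)\,[s+2\ln(s/\delta)]+o(1).\tag{C.1}$$

For the term $v'\rho'$, the recurrence relations of the Legendre polynomials give
$$v'Q_{l'}'=-2(l'-1)Q_{l'}-2\sum_{l<l'}(2l+1)Q_l .$$
Here and below, sums relating $l$ and $l'$ run over indices of equal parity. Integrating over $u$ and $\tau$, this term contributes
$$-\sum_{l\ge1}(2l+1)\,2E_l\Big\{(l-1)(s-\delta)e^{-E_ls}+\sum_{l'>l}\frac{2l'+1}{E_{l'}-E_l}\Big(e^{-E_ls-(E_{l'}-E_l)\delta}-e^{-E_{l'}s}\Big)\Big\}.\tag{C.2}$$

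For the first exponential in the inner sum, put $l'=l+2i$ and use
$$\sum_{i\ge1}i^{-1}e^{-xi^2}=\tfrac12(\gamma-\ln x)+o(1)\qquad(x\to0).$$
This gives
$$\sum_{i\ge1}\Big(\frac1i+\frac1{i+l+\frac12}\Big)e^{-i(2i+2l+1)\delta}=-\ln(2\delta)-\psi\big(l+\tfrac32\big)+o(1).$$
The error is bounded by a polynomial in $l$, so the limit may be taken under the outer sum.

For the second exponential, exchange the sums. Partial fractions and the duplication formula for $\psi$ give
$$\sum_{l<l'}\frac{(2l+1)\,2E_l}{E_{l'}-E_l}=2E_{l'}\Big[2\psi(l'+1)-\psi\big(l'+\tfrac12\big)+\gamma-2\ln2\Big]-l'(l'-1).$$

Now add (C.1) and (C.2), using
$$\sum_l(2l+1)\,2E_l\,e^{-E_ls}=-2K'(s),\qquad\psi\big(l+\tfrac32\big)-\psi\big(l+\tfrac12\big)=\frac2{2l+1},$$
$$2\psi(l+1)-\frac{l(l-1)}{2E_l}=2\psi(l+2)-1 .$$
The terms $\ln\delta$ cancel, and
$$J(s)=-2K'(s)\ln s+\sum_{l\ge1}(2l+1)\,2E_l\,e^{-E_ls}\Big[2\psi(l+2)+\frac2{2l+1}-\Big(l-\frac32\Big)s+\gamma-1-\ln2\Big].$$
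This is (5.3). ∎
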